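# The Gaussian law for two-body spin Hamiltonians, with sharp asymptotics for chains of Haldane–Shastry type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the distance between the level distribution of any two-body spin Hamiltonian and the Gaussian by the normalized operator norm of its coupling matrix. For ordinary spins with no dominant site, the resulting criterion for a Gaussian limit is necessary and sufficient. It proves the Gaussian conjecture for the su(m|n) chains of Haldane–Shastry type with root systems A, B, BC and D, and for Inozemtsev's elliptic chain. For the three solvable chains of type A we also find the exact rate of convergence and the asymptotic degeneracy of every level away from the edges of the spectrum.

## 1. Introduction

Let $\tau$ be the normalized trace, $\|X\|_2^2=\tau(X^*X)$, and let $\Phi,\varphi$ be the standard normal distribution function and density. For a nonscalar Hermitian matrix $H$ put

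$$\mu=\tau(H),\qquad \sigma=\|H-\mu\|_2,\qquad \Delta(H)=\sup_x\big|\tau(\mathbf 1_{H\le\mu+\sigma x})-\Phi(x)\big|.$$

The Gaussian conjecture states that $\Delta\to0$ for chains of Haldane–Shastry type as the number $N$ of spins grows.

### 1.1 Previous results

* Enciso, Finkel and González-López [1] proved $\Delta\to0$ for the three su(m) chains of type A: Haldane–Shastry (HS), Polychronakos–Frahm (PF) and Frahm–Inozemtsev (FI). They left open the supersymmetric chains and the other root systems. Their energy formula is a 1-dependent sum, so classical probability improves their result to $O(N^{-1/2})$.
* The Gaussian law is also known for polynomial dispersion relations [2], and for some chains with factorized partition function [3, 4]. For the remaining B, BC, D and elliptic chains, the published evidence known to me is numerical [5–8].
* The su(m) PF partition function is a generalized Galois number. Janson [9], extending a result of Takács, proved a local limit theorem for it with error $o(1)$. This determines the degeneracies within $O(\sigma)$ of the mean.
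* General lattice results assume decay of the interaction; see [10, 11] for short range. The strongest long-range result I know is that of Sánchez-Segovia, Schneider and Alhambra [12]. It gives $\Delta=O(N^{-1/2})$ for interactions $O(r^{-\nu})$ in dimension $D$, with extensive variance and $\nu>D$. They study $\nu\le D$ numerically. The papers [11, 12] also allow states other than the trace and terms with more than two bodies, which we do not consider.

### 1.2 A general theorem

Fix $m,n\ge0$ with $M=m+n\ge2$. Grade $\mathbb C^M$ by $\Pi=\operatorname{diag}(1^m,(-1)^n)$. Ordinary spins are the case $n=0$. For an $M\times M$ matrix $x$ of parity $|x|\in\{0,1\}$, set

$$x_i=\Pi^{|x|}\otimes\dots\otimes\Pi^{|x|}\otimes x\otimes1\otimes\dots\otimes1,$$

with $x$ at site $i$. Then $x_iy_j=(-1)^{|x||y|}y_jx_i$ for $i\ne j$.

Choose a $\tau$-orthonormal basis $t^0=1,t^1,\dots,t^{M^2-1}$ of homogeneous Hermitian matrices. The monomials $t_1^{a_1}\cdots t_N^{a_N}$ are orthonormal. A *two-body Hamiltonian* is an even Hermitian operator

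$$H=\mu+\sum_{i}\sum_{a\ge1}b_i^at_i^a+\frac12\sum_{i\ne j}\sum_{a,c\ge1}K_{ij}^{ac}\,t_i^at_j^c,\tag{1}$$

where $K_{ji}^{ca}=(-1)^{|t^a||t^c|}K_{ij}^{ac}$ and $K_{ii}^{ac}=0$. View $K$ as a matrix indexed by pairs $(i,a)$. Then $\sigma^2=|b|^2+\frac12\|K\|_F^2$, with $\|\cdot\|_F$ the Frobenius norm. Put

$$\rho=\max\big(\|K\|_{\rm op},\ \max|b_i^a|\big),\qquad \mathrm{Inf}_i=\sum_a|b_i^a|^2+\sum_{j,a,c}|K_{ij}^{ac}|^2 .$$

**Theorem 1.**

(a) Every two-body Hamiltonian satisfies $\Delta(H)\le C_M\,\rho/\sigma$, where $C_M$ depends only on $M$.

(b) Let $n=0$. Along any sequence with $\max_i\mathrm{Inf}_i/\sigma^2\to0$, we have $\Delta\to0$ if and only if $\rho/\sigma\to0$.

No geometry, decay, sign condition or integrability is assumed.

**Corollary 2.** Let $n=0$ and let the sites be $\{1,\dots,L\}^D$, with $N=L^D$. Take $b_i^a=b^a$ and $K_{ij}^{ac}=|i-j|^{-\nu}k^{ac}$, where $\nu\ge0$, the vector $(b^a)$ and the real symmetric matrix $k\ne0$ are fixed. Then $\Delta\to0$ if and only if $\nu\ge D/2$.

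So the threshold for a Gaussian level density is $D/2$, below the range $\nu>D$ of [12].

### 1.3 The Gaussian conjecture

Let $P_{ij}=\sum_{k,l}\Pi_{ll}\,e_i^{kl}e_j^{lk}$ be the graded exchange operator, where $e^{kl}$ are the matrix units. Let $S$ be any even Hermitian involution; this includes standard and polarized spin reversal. Up to an additive constant and a nonzero factor, the chains we consider have the form

$$H=\sum_{i<j}\big(J_{ij}P_{ij}+\tilde J_{ij}S_iS_jP_{ij}\big)+\sum_iv_iS_i .\tag{2}$$

**Type A** has $\tilde J=v=0$ and one of the following couplings.

* HS: $J_{ij}=\frac12\sin^{-2}(\pi(i-j)/N)$.
* PF: $J_{ij}=(\xi_i-\xi_j)^{-2}$, where the $\xi_i$ are the zeros of the $N$th Hermite polynomial.
* FI: $J_{ij}=\frac12\sinh^{-2}\log(\xi_i/\xi_j)$, where $\xi_i>0$ and the $\xi_i^2$ are the zeros of the Laguerre polynomial $L_N^{\alpha-1}$, $\alpha>0$.
* Inozemtsev: $J_{ij}=\sum_{k\in\mathbb Z}\sinh^2\kappa/\sinh^2(\kappa(i-j+kN))$, $\kappa>0$.

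**Types BC, B and D** [5–7, 13] have $J_{ij}=s(\xi_i-\xi_j)^{-2}$ and $\tilde J_{ij}=s(\xi_i+\xi_j)^{-2}$. Here $\xi_i\ge0$, and $\xi_i\le\pi/2$ in the trigonometric case.

| $s(x)$ | sites | $v_i$ | parameters |
|---|---|---|---|
| $x$ | $L_N^{\beta-1}(\xi_i^2)=0$ | $a_1\beta\xi_i^{-2}$ | $\beta\ge0$ |
| $\sin x$ | $P_N^{(\beta-1,\beta'-1)}(\cos2\xi_i)=0$ | $a_1\beta\sin^{-2}\xi_i+a_2\beta'\cos^{-2}\xi_i$ | $\beta,\beta'\ge0$ |
| $\sinh x$ | $P_N^{(\beta-1,-\beta'-1)}(\cosh2\xi_i)=0$ | $a_1\beta\sinh^{-2}\xi_i+a_2\beta'\cosh^{-2}\xi_i$ | $\beta>0$, $\beta'>\beta+2(N-1)$ |

The $P_N^{(\cdot,\cdot)}$ are Jacobi polynomials. The real constants $a_1,a_2$ are arbitrary and absorb differences of convention. Terms with a vanishing parameter are omitted; these cases give types B and D. All parameters are fixed, except that $\kappa$ and the hyperbolic $\beta'$ may depend on $N$.

**Theorem 3.** For every chain listed above and all $m+n\ge2$, we have $\Delta=O(N^{-1/2})$.

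For $n=0$, the site estimates of Section 4 could also be combined with the method of [12]. Theorem 1 covers all gradings at once.

### 1.4 Exact rates and individual levels

Now let $H=\sum_{i<j}J_{ij}(1-P_{ij})$ be the HS, PF or FI chain, with $m\ge1$. The antiferromagnetic chains and the case $m=0$ follow by $H\mapsto\mathrm{const}-H$.

We use the known description of the spectrum [1, 14, 15]. The eigenvalues, with multiplicity, are

$$E(\mathbf s)=\sum_{j=1}^{N-1}F(j)\,\delta(s_j,s_{j+1}),\qquad \mathbf s\in\{1,\dots,M\}^N.\tag{3}$$

Here $\delta(k,l)=1$ if $k>l$ or $k=l>m$, and $\delta(k,l)=0$ otherwise. The table gives $F$, the data in $F(j)/N^\chi=f(j/N)+O(1/N)$, and the generator $h$ of the group spanned by the $F(j)$.

| | $F(j)$ | $\chi$ | $f(x)$ | $h$ |
|---|---|---|---|---|
| HS | $j(N-j)$ | 2 | $x(1-x)$ | 1 for even $N$, 2 for odd $N$ |
| PF | $j$ | 1 | $x$ | 1 |
| FI | $j(\alpha+j-1)$ | 2 | $x^2$ | $\gcd(u,2)/v$ if $\alpha=u/v$ in lowest terms |

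Let $I_r=\int_0^1f^r$ and $\Psi(z)=\log\tau(e^{zH/N^\chi})$. Put

$$c_2=\frac{1-M^{-2}}{12}+\frac{3mn}{M^4},\qquad c_3=\frac{10\,mn(m-n)}{M^6},\qquad c_4=\begin{cases}-\frac{1-m^{-4}}{120},&n=0,\\[2pt] -\frac1{120}-\frac{28}{15M^4},&n=m,\end{cases}$$

and $A_0=\max_x|x^3-3x|\varphi(x)\approx0.5506$.

**Theorem 4.**

(a) The exact rate of convergence is

$$\Delta=\begin{cases}\dfrac{|c_3|I_3}{6\sqrt{2\pi}\,(c_2I_2)^{3/2}}\,N^{-1/2}+O(N^{-1}),& n\notin\{0,m\},\\[10pt] \dfrac{A_0|c_4|I_4}{24\,(c_2I_2)^2}\,N^{-1}+O(N^{-3/2}),& n\in\{0,m\}.\end{cases}$$

In (b) and (c), assume that $\alpha$ is rational in the FI case.

(b) Fix $\eta>0$. Uniformly for $E\in h\mathbb Z$ with $\eta N^{\chi+1}\le E\le E_{\max}-\eta N^{\chi+1}$, the multiplicity of $E$ is

$$d_N(E)=\frac{hM^Ne^{\Psi(\theta)-\theta\Psi'(\theta)}}{N^\chi\sqrt{2\pi\Psi''(\theta)}}\big(1+O(N^{-1})\big),\qquad\text{where }\Psi'(\theta)=E/N^\chi.\tag{4}$$

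In the same range, with $x=(E-\mu)/\sigma$,

$$\log\frac{d_N(E)}{M^Nh\,\varphi(x)/\sigma}=\begin{cases}O\big((1+|x|^3)/\sqrt N\big)&\text{always},\\ O\big((1+x^4)/N\big)&\text{if }n\in\{0,m\}.\end{cases}\tag{5}$$

(c) The number $L$ of distinct levels $E_1<\dots<E_L$ satisfies $L\sim E_{\max}/h$. Put $y_k=\Phi((E_k-\mu)/\sigma)$, and let $s_{\max}$ be the largest of the normalized spacings $(L-1)(y_{k+1}-y_k)/(y_L-y_1)$. For fixed $0<v<1$, the fraction of spacings exceeding $vs_{\max}$ is asymptotic to

$$\frac{2\sqrt{\log(1/v)}}{\sqrt\pi\,s_{\max}}.$$

For the original su(m) HS chain, (a) reads

$$\Delta=\frac{A_0}{14}\,\frac{m^2+1}{m^2-1}\,\frac1N+O(N^{-3/2}).$$

The su(2|1) case shows that the exponent in Theorem 3 cannot be improved in general. Part (c) proves the near-equispacing of the HS spectrum and the "square root of a logarithm" spacing law, which Barba, Finkel, González-López and Rodríguez [16] obtained from numerical evidence and approximations.

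Throughout, $c,C>0$ denote constants independent of $N$.

## 2. A commutator form of Stein's method

The next lemma is a noncommutative analogue of the exchangeable-pair bound of Shao and Zhang [17]. The use of monotonicity comes from their proof.

**Lemma 5.** Let $H=\sum_k\mathrm i[A_k,B_k]$, with $A_k,B_k$ Hermitian and $\tau(H^2)=1$. Put

$$T=\frac{\mathrm i}2\sum_k\{[H,A_k],B_k\},\qquad Q_A=\sum_k[A_k,[A_k,H]],\qquad Q_B=\sum_k[B_k,[B_k,H]],$$

where braces denote the anticommutator. Then $\tau(T)=1$ and

$$\Delta(H)\le\|T-1\|_2+2\sqrt{\|Q_A\|_2\|Q_B\|_2}.$$

*Proof.* Work in an eigenbasis of $H$, with eigenvalues $w_1,\dots,w_d$. The numbers

$$c_{pq}=-2\sum_k\operatorname{Im}\big((A_k)_{pq}\overline{(B_k)_{pq}}\big)$$

are antisymmetric in $p,q$. Taking diagonal entries gives

$$w_p=\sum_qc_{pq},\qquad T_{pp}=\frac12\sum_qc_{pq}(w_p-w_q),\qquad (Q_A)_{pp}=2\sum_{k,q}|(A_k)_{pq}|^2(w_p-w_q),$$

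and likewise for $Q_B$. Hence, for every function $\psi$,

$$\tau(H\psi(H))=\frac1{2d}\sum_{p,q}c_{pq}\big(\psi(w_p)-\psi(w_q)\big).\tag{6}$$

The choice $\psi(w)=w$ gives $\tau(T)=1$.

Fix $z$, and let $\psi$ be the bounded solution of Stein's equation $\psi'(w)=w\psi(w)+\mathbf 1_{w\le z}-\Phi(z)$. By [18, Lemma 2.3], $|\psi'|\le1$, $|w\psi(w)|\le1$, and $w\psi(w)$ is increasing.

Put $g(w)=w\psi(w)+\mathbf 1_{w>z}$. Then $|g|\le2$, and the variation of $\psi'$ on any interval is at most the increment of $g$. Therefore

$$\big|\psi(w_p)-\psi(w_q)-(w_p-w_q)\psi'(w_p)\big|\le G_{pq}:=(w_p-w_q)\big(g(w_p)-g(w_q)\big).$$

By symmetry, $d^{-1}\sum_{k,p,q}|(A_k)_{pq}|^2G_{pq}=\tau(g(H)Q_A)\le2\|Q_A\|_2$, and likewise for $B$. Since $G_{pq}\ge0$, equation (6) and Cauchy–Schwarz give

$$\big|\tau(H\psi(H))-\tau(T\psi'(H))\big|\le\frac1d\sum_{k,p,q}|(A_k)_{pq}||(B_k)_{pq}|G_{pq}\le2\sqrt{\|Q_A\|_2\|Q_B\|_2}.$$

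Finally, $\tau(\mathbf 1_{H\le z})-\Phi(z)=\tau(\psi'(H))-\tau(H\psi(H))$, and $|\tau((1-T)\psi'(H))|\le\|T-1\|_2$. ∎

## 3. Proof of Theorem 1 and Corollary 2

Theorem 1 is a quantum counterpart of the limit theorems of de Jong and of Götze and Tikhomirov for quadratic forms in independent variables [19].

### 3.1 Small diagrams

A *diagram* consists of $r$ factors on a set of vertices, each vertex $u$ carrying a label $x_u\in\{1,\dots,N\}$. A factor is either a vector $w(x_u)$ at one vertex or a matrix $w(x_u,x_v)$ joining two distinct vertices. The degree of a vertex is the number of factors containing it, and is at least one.

Each vertex is either *free* or *summed*. The *value* of the diagram is the tensor

$$V(x_{\rm free})=\sum_{x_{\rm summed}}\prod w .$$

A diagram is *admissible* if it is connected, it has a free vertex, and all its vertices of degree one are free.

**Lemma 6.** Suppose that every vector has sup norm at most $\rho$, every matrix has operator norm at most $\rho$, and every factor has entrywise $\ell^2$ norm at most $s$. If the diagram is admissible and $r\le3$, then $\|V\|_{\ell^2}\le s\rho^{r-1}$.

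*Proof.* The case $r=1$ is immediate. For $r\ge2$, we claim that some factor $w$ can be removed so that the remaining factors form a connected diagram $G'$, and either

1. all vertices of $w$ are free, or
2. $w$ joins a summed vertex $v$ to a free vertex $z$.

If no vertex is summed, take a leaf of a spanning tree of the intersection graph of the factors. Otherwise some matrix joins a summed vertex $v$ to a free vertex $z$. If removing this matrix disconnects the rest, then $r=3$ and the other two factors are disjoint, one containing $v$ and one containing $z$. Any other vertex of the latter factor has degree one. That factor therefore satisfies (1) and can be removed instead. This proves the claim.

In case (1), $G'$ is admissible and $V=wV'$, where $V'$ is its value. At most one vertex of $w$ lies outside $G'$. The entries of $w$ are bounded by $\rho$, and if $w$ is a matrix then so are the $\ell^2$ norms of its rows and columns. Thus $\|V\|\le\rho\|V'\|$.

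In case (2), $v$ belongs to $G'$, and declaring it free makes $G'$ admissible. We obtain $V$ by applying $w$ to one index of $V'$, and then restricting to a diagonal if $z\in G'$. Again $\|V\|\le\rho\|V'\|$. Induction finishes the proof. ∎

### 3.2 Proof of Theorem 1(a)

Normalize $\mu=0$ and $\sigma=1$. Write $H=H_1+H_2$ for the one- and two-body parts, and put $Y=H_1+\frac12H_2$.

**Step 1: writing $H$ as a sum of commutators.** An even monomial commutes with all operators on other sites. Suppose instead that the even monomial $X$ contains site $i$. Write $X=x_iy$, with $x=t^c$, $c\ge1$, and $y$ on the other sites. The completeness relation $\sum_{a\ge0}t^axt^a=M^2\tau(x)1$ gives

$$\sum_{a\ge0}t_i^aXt_i^a=\sum_{a\ge0}\big(t^ax\Pi^{|x|}t^a\Pi^{|x|}\big)_i\,y=0,$$

because $x\Pi^{|x|}$ is traceless. Hence $\sum_a[t_i^a,[t_i^a,X]]=2M^2X$.

For $k=(i,a)$ put $A_k=t_i^a/(\sqrt2M)$ and $B_k=-\mathrm i[A_k,Y]$. The map $\sum_k[A_k,[A_k,\cdot]]$ multiplies an even monomial by its number of sites. So

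$$H=\sum_k\mathrm i[A_k,B_k],\qquad \|Q_A\|_2=\|H_1+2H_2\|_2\le2 .$$

By Lemma 5, it suffices to prove

$$\|T-1\|_2\le C_M\rho,\qquad\|Q_B\|_2\le C_M\rho^2.\tag{7}$$

**Step 2: expansion into diagrams.** Insert (1) into

$$T=\tfrac12\sum_k\{[H,A_k],[A_k,Y]\},\qquad Q_B=-\sum_k\big[[A_k,Y],[[A_k,Y],H]\big].$$

A nonzero term of $T$ involves $r=2$ monomials, both containing the site $i$ of $A_k$. A nonzero term of $Q_B$ involves $r=3$ monomials. The two from $Y$ contain $i$, and the one from $H$ shares a site with one of them.

Group the terms by their upper indices and by the pattern of coincidences among their site indices. There are $O_M(1)$ groups. Each determines a connected diagram with at most four vertices, whose factors are vectors $b^a$ and blocks $K^{ac}$. These factors satisfy the hypotheses of Lemma 6 with $s=\sqrt2$.

Within a group, the commutation rules reduce the operator part to a linear combination of products $\prod_vt_{x_v}^{c_v}$, with $c_v\ge0$. The coefficients depend neither on $N$ nor on the distinct labels $x_v$. Call $v$ free if $c_v\ne0$. A vertex of degree one is not the site $i$, so it keeps its original operator and is free.

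Products with no free vertex are scalars, and the others are traceless. Since $\tau(T)=1$ and $\tau(Q_B)=0$, both $T-1$ and $Q_B$ are linear combinations, with bounded coefficients, of $O_M(1)$ operators

$$\sum_{x_{\rm free}\text{ distinct}}V^\circ(x_{\rm free})\prod_{v\text{ free}}t_{x_v}^{c_v}.\tag{8}$$

Here $V^\circ$ is defined like the value of an admissible diagram, except that all labels must be distinct.

**Step 3: the estimate.** Each monomial occurs at most $4!$ times in (8), up to sign. So the 2-norm of (8) is at most $C\|V^\circ\|_{\ell^2}$.

Expand the distinctness constraint $\prod(1-\mathbf 1_{x_u=x_v})$, over pairs containing a summed vertex. Terms that identify two free vertices vanish on distinct free labels. Terms that identify the ends of a matrix vanish because $K_{ii}=0$. Every other term is, up to sign, the value of a quotient diagram, in which a class is free if it contains a free vertex. Such a quotient is admissible and has $r$ factors.

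Lemma 6 now gives $\|V^\circ\|_{\ell^2}\le C\rho^{r-1}$, which proves (7). ∎

### 3.3 Proof of Theorem 1(b)

Only necessity remains. We use Lindeberg's replacement method, as in the invariance principles of Rotar' and of Mossel, O'Donnell and Oleszkiewicz [20].

Keep $\mu=0$ and $\sigma=1$. Now $K$ is real symmetric. Replace the $t_i^a$ in (1) by independent standard Gaussians $g_i^a$, one site at a time. Step $i$ changes

$$X+\sum_at_i^aC^a\qquad\text{into}\qquad X+\sum_ag_i^aC^a,$$

where $X$ and $C^a$ do not involve site $i$.

Take $L^p$ norms with respect to $\mathbb E\tau$. Each $C^a$ is $b_i^a$ plus a sum of commuting, independent, centered single-site terms. Expanding the fourth power gives $\|C^a\|_4\le C\,\mathrm{Inf}_i^{1/2}$.

Let $Z$ be either of the two sums over $a$, and expand $\mathbb E\tau(e^{\mathrm i(X+Z)})$ to second order in $Z$ by Duhamel's formula. The terms of order at most two agree, because $\tau(t^a)=0$ and $\tau(t^at^c)=\delta_{ac}$. By Hölder's inequality, the remainder is at most $\|Z\|_3^3/6\le C\,\mathrm{Inf}_i^{3/2}$. Since $\sum_i\mathrm{Inf}_i\le2$, we obtain

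$$\tau(e^{\mathrm iH})-\mathbb Ee^{\mathrm iW}\to0,\qquad W=b\cdot g+\tfrac12g^{\mathsf T}Kg .$$

Let $k_l$ be the eigenvalues of $K$, and $\hat b_l$ the coordinates of $b$ in an orthonormal eigenbasis. Using $\sum_l(\hat b_l^2+k_l^2/2)=1$,

$$\log|\mathbb Ee^{\mathrm iW}|=-\sum_l\Big(\frac{\log(1+k_l^2)}4+\frac{\hat b_l^2}{2(1+k_l^2)}\Big)\ge-\frac12+\frac14\sum_l\big(k_l^2-\log(1+k_l^2)\big).$$

If $\Delta\to0$, the left side tends to $-\frac12$, which forces $\|K\|_{\rm op}\to0$. Also $|b_i^a|^2\le\mathrm{Inf}_i$ tends to zero uniformly. Hence $\rho\to0$. ∎

### 3.4 Proof of Corollary 2

Put $R_p=\sum_{r=1}^Lr^{D-1-p\nu}$. Then $\sum_{j\ne i}|i-j|^{-p\nu}\asymp R_p$, uniformly in $i$. The norm of a nonnegative symmetric matrix lies between its smallest and largest row sums. Therefore

$$\rho\asymp R_1,\qquad\sigma^2\asymp NR_2,\qquad \mathrm{Inf}_i/\sigma^2=O(1/N).$$

So $\rho/\sigma\asymp R_1/\sqrt{NR_2}$. This is of order $1$ for $\nu<D/2$, of order $(\log N)^{-1/2}$ for $\nu=D/2$, and tends to zero for $\nu>D/2$. Apply Theorem 1. ∎

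## 4. Proof of Theorem 3

Order the sites increasingly. It suffices to find $\Lambda=\Lambda_N$ such that, for large $N$,

$$\max_i\Big(\sum_{j\ne i}(J_{ij}+\tilde J_{ij})+|v_i|\Big)\le C\Lambda,\qquad J_{i,i+1}-\tilde J_{i,i+1}\ge c\Lambda\ \text{ for at least }cN\text{ indices }i.\tag{9}$$

Indeed, the first condition gives $\rho\le C\Lambda$. The purely two-body part $P_{ij}^\circ$ of $P_{ij}$ has a fixed nonzero norm, and the two-body part of $S_iS_jP_{ij}$ is $S_iP_{ij}^\circ S_i$. Orthogonality and the triangle inequality give

$$\sigma^2\ge c\sum_{i<j}(J_{ij}-\tilde J_{ij})^2\ge cN\Lambda^2.$$

Theorem 1(a) then yields $\Delta=O(N^{-1/2})$.

For HS, (9) holds with $\Lambda=N^2$. For Inozemtsev's chain it holds with $\Lambda=1$, since $\sinh(\kappa d)\ge d\sinh\kappa$ for $d\ge1$, and $J_{i,i+1}\ge1$.

For the other chains, let $\varepsilon=N^{-1/2}$ in the Hermite and Laguerre cases, $\varepsilon=N^{-1}$ in the trigonometric case, and $\varepsilon=(N\beta')^{-1/2}$ in the hyperbolic case. We claim:

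$$\text{all gaps }\xi_{i+1}-\xi_i\text{ are at least }c\varepsilon,\text{ and at least }cN\text{ of them are at most }C\varepsilon.\tag{10}$$

**Lower bound on the gaps.** Assume first that the parameters are positive, and write $\beta=\alpha$ for FI. The logarithmic derivative of the Laguerre polynomial at $0$, and of the Jacobi polynomials at $1$, gives in the respective cases

$$\sum_i\frac{\beta}{\xi_i^2}=N,\qquad\sum_i\frac{\beta}{\sin^2\xi_i}=N(N+\beta+\beta'-1),\qquad\sum_i\frac{\beta}{\sinh^2\xi_i}=N(\beta'-\beta-N+1).\tag{11}$$

The trigonometric identity also holds with $\beta'/\cos^2\xi_i$ on the left. So $\xi_1\ge c\varepsilon$, and $\pi/2-\xi_N\ge c\varepsilon$ in the trigonometric case.

The sites are consecutive zeros of a solution of $u''+Qu=0$ [21, (4.24.2), (5.1.2), (5.5.2)]. With $\gamma=\frac14-(\beta-1)^2$, the function $Q$ is

$$\begin{aligned}
&2N+1-\xi^2&&\text{(Hermite)},\\
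&4N+2\beta-\xi^2+\gamma\xi^{-2}&&\text{(Laguerre)},\\
&(2N+\beta+\beta'-1)^2+\gamma\sin^{-2}\xi+\big(\tfrac14-(\beta'-1)^2\big)\cos^{-2}\xi&&\text{(trigonometric)},\\
&-(2N+\beta-\beta'-1)^2+\gamma\sinh^{-2}\xi+\big((\beta'+1)^2-\tfrac14\big)\cosh^{-2}\xi&&\text{(hyperbolic)}.
\end{aligned}$$

The last equation follows from the third by $\xi\to\mathrm i\xi$ and $\beta'\to-\beta'$. Its $Q$ is at most $2(2N+\beta)(\beta'+1)+|\gamma|\xi^{-2}$. Thus $Q\le C\varepsilon^{-2}$ on $[\xi_1,\xi_N]$ in every case. Sturm's comparison theorem gives the first half of (10).

For a vanishing parameter, use $L_N^{-1}(y)\propto yL_{N-1}^1(y)$, or $P_N^{(-1,b)}(z)\propto(1-z)P_{N-1}^{(1,b)}(z)$ and its mirror image. One site then lies at the endpoint. The others are the sites of the $(N-1)$-site chain with that parameter equal to $2$. So the gap bound persists.

**Upper bound on many gaps.** It suffices to place $N/3$ sites in an interval of length $CN\varepsilon$. This is trivial in the trigonometric case. In the Hermite and Laguerre cases it follows from the classical bound $|\xi_i|=O(\sqrt N)$ [21, §§6.31–6.32].

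In the hyperbolic case, the logarithmic derivative at $-1$ gives $\sum_i\tanh^2\xi_i=N(N+\beta-1)/\beta'$. So for large $N$, at least $N/3$ sites satisfy

$$\tanh^2\xi_i\le\frac{3(N+\beta-1)}{2\beta'}\le\frac45.$$

These sites have $\xi_i\le C\sqrt{N/\beta'}=CN\varepsilon$. This proves (10).

**Conclusion.** Except for FI, take $\Lambda=\varepsilon^{-2}$. By (10) and (11),

$$\tilde J_{ij}\le J_{ij}\le\frac{C\Lambda}{(i-j)^2},\qquad|v_i|\le C\Lambda,\qquad\tilde J_{i,i+1}\le\frac{C\Lambda}{\min(i,N-i)^2}.$$

Also $J_{i,i+1}\ge c\Lambda$ at each small gap. Hence (9) holds.

For FI we have $J_{ij}=2\big(\xi_i\xi_j/(\xi_i+\xi_j)\big)^2(\xi_i-\xi_j)^{-2}$ and $c\,i/\sqrt N\le\xi_i\le C\sqrt N$. After discarding a small fixed proportion of the lowest indices in the second condition, (9) holds with $\Lambda=N^2$. ∎

## 5. Proof of Theorem 4

Let $\mathbf s$ be uniform in (3), and put $X=E(\mathbf s)/N^\chi$, so that $\Psi(z)=\log\mathbb Ee^{zX}$. Let $\mathbb P_\theta$ be the law tilted by $e^{\theta X}$. Fix $R>0$ and take $N$ large.

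### 5.1 The transfer matrix

As in [1], use the transfer matrix $W(u)_{kl}=M^{-1}e^{u\delta(k,l)}$. For real $u$, let $\lambda(u)$ be its Perron eigenvalue.

**Lemma 7.** On a complex neighbourhood of $[-R,R]$ independent of $N$, the function $\Psi$ is analytic and

$$\Psi(z)=N\int_0^1\log\lambda(zf(x))\,dx+O(1).$$

*Proof.* We have

$$\mathbb Ee^{zX}=M^{-1}\mathbf 1^{\mathsf T}W(u_1)\cdots W(u_{N-1})\mathbf 1,\qquad u_j=zF(j)/N^\chi,$$

and $u_{j+1}-u_j=O(1/N)$.

Apply the Perron–Frobenius theorem and compactness on a thin complex rectangle around a sufficiently large real interval. There $\lambda$ is analytic and nonzero. It has analytic right and left eigenvectors $r,l$, with $\mathbf 1\cdot r=l\cdot r=1$ and $|l\cdot\mathbf 1|\ge c$. For some fixed $k$,

$$(W/\lambda)^k=rl^{\mathsf T}+D,\qquad Dr=0,\quad l^{\mathsf T}D=0,\quad\|D\|\le\tfrac12 .$$

A block of $k$ consecutive matrices $W(u_j)/\lambda(u_j)$ equals $rl^{\mathsf T}+D+O(1/N)$, evaluated at any one of its points.

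Apply the blocks successively to $\mathbf 1$. Write the vector entering the $p$th block as $a_p(r_p+w_p)$, where $r_p,l_p$ belong to that block and $l_p\cdot w_p=0$. Initially $|a_1|\asymp1$ and $|w_1|\le C$. As long as $w_p$ stays bounded,

$$a_{p+1}=a_p\big(1+O(1/N)\big),\qquad|w_{p+1}|\le\tfrac12|w_p|+O(1/N).$$

By induction, $|a_p|\asymp1$ and $|w_p|\le C(2^{-p}+1/N)$ throughout. The fewer than $k$ leftover factors change the final vector by $O(1/N)$. Hence

$$\Big|\mathbb Ee^{zX}\Big/\prod_j\lambda(u_j)\Big|\asymp1 .$$

This ratio is analytic, and positive for real $z$. Its logarithm has bounded real part, so it is bounded on a smaller rectangle by the Borel–Carathéodory inequality. Replacing $\sum_j\log\lambda(u_j)$ by the integral costs $O(1)$. ∎

By Cauchy's estimates, each derivative of $\Psi$ is $O(N)$ near $[-R,R]$, and the cumulants of $X$ satisfy

$$\kappa_r=\Psi^{(r)}(0)=N\,(\log\lambda)^{(r)}(0)\,I_r+O(1).\tag{12}$$

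We now check that $(\log\lambda)^{(r)}(0)=c_r$. For small real $u\neq0$, put $q=e^u$, $x=(q-1)/(M\lambda)$ and $y_k=1+(q-1)(r_1+\dots+r_k)$, where $r_1,\dots,r_M$ are the entries of the Perron vector. The eigenvalue equation becomes

$$y_k-y_{k-1}=xy_{k-1}\quad(k\le m),\qquad y_k-y_{k-1}=xy_k\quad(k>m).$$

Since $y_0=1$ and $y_M=q$, we get $q=(1+x)^m(1-x)^{-n}$. With $w=u/M$ and $a=(m-n)/M$, this gives

$$w=x-\frac a2x^2+\frac13x^3-\frac a4x^4+\cdots,\qquad\log\lambda=\log\frac{e^u-1}u-\log\frac xw .$$

The two terms expand as

$$\log\frac{e^u-1}u=\frac u2+\frac{u^2}{24}-\frac{u^4}{2880}+\cdots,\qquad\log\frac xw=\frac a2w+\Big(\frac{3a^2}8-\frac13\Big)w^2-\frac5{12}a(1-a^2)w^3+\cdots,$$

the second by Lagrange inversion. These give $c_2$ and $c_3$. The values of $c_4$ follow from $x=e^w-1$ when $n=0$, and from $x=\tanh w$ when $n=m$.

### 5.2 Decay of the characteristic function

**Lemma 8.** Uniformly for $|\theta|\le R$ and real $|t|\le N$,

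$$|\mathbb E_\theta e^{\mathrm itX}|\le\exp\big(-cN\min(1,t^2)\big).$$

When $h$ is defined, the bound holds for all $|t|\le\pi N^\chi/h$.

*Proof.* In this proof $\|y\|$ is the distance from $y$ to $\mathbb Z$. Put $\omega=t/(2\pi N^\chi)$, and define $\epsilon\ge0$ by

$$N\epsilon^2=\sum_{j=3}^{N-2}\|\omega F(j)\|^2.$$

Choose a residue class of $j$ modulo 4 that carries at least a quarter of this sum. Condition on all letters outside the triples $(s_{j-1},s_j,s_{j+1})$ with $j$ in this class. The triples become independent and contribute additively to the energy. Each value of a triple has conditional probability at least $c$.

The values $(1,1,1)$ and $(1,2,1)$ give energies that differ by exactly $F(j)$. So each triple contributes a factor of modulus at most $1-c\|\omega F(j)\|^2$, and

$$|\mathbb E_\theta e^{\mathrm itX}|\le e^{-cN\epsilon^2}.$$

It remains to show that $|t|\le C\epsilon$ whenever $\epsilon$ is below a small constant. For any $L\ge2$ consecutive integers $j$ and any real $y,y'$,

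$$\frac{2\pi^2}L\sum_j\|yj+y'\|^2\ge1-\Big|\frac{\sin\pi Ly}{L\sin\pi y}\Big|\ge c\min\big(1,L^2\|y\|^2\big).\tag{13}$$

For PF we have $|\omega|\le\frac12$, and (13) gives the claim directly.

For HS and FI, $F(j)=F(1)j\pm j(j-1)$. For $1\le k\le N/2$, the difference $F(j+k)-F(j)$ is linear in $j$ with slope $\pm2k$. So (13) gives $\|2k\omega\|\le C\epsilon/N$. Applying (13) again, now in the variable $k$, gives

$$\|2\omega\|\le C\epsilon/N^2 .$$

If $|t|\le N$, then $|\omega|<\frac14$ and the claim follows.

Now suppose that $h$ is defined and $|h\omega|\le\frac12$. Since $j(j-1)$ is even, $\|\omega j(j-1)\|\le C\epsilon$. A third use of (13) gives $\|\omega F(1)\|\le C\epsilon/N$.

Write $F(1)=ph$ and $2=qh$. The integers $p,q$ are coprime, with $p=O(N)$ and $q=O(1)$. The bound on $\|2\omega\|$ says that $h\omega=l/q+O(\epsilon/N^2)$ for an integer $l$. Then $\|pl/q\|\le C\epsilon/N<1/q$, so $q$ divides $l$. As $|h\omega|\le\frac12$, this forces $l=0$. Hence $|t|\le C\epsilon$. ∎

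Letting $t\to0$ in Lemma 8 and using Lemma 7, we get $\Psi''\asymp N$ on $[-R,R]$.

### 5.3 Proof of (a)

Put $\gamma_r=\kappa_r/\kappa_2^{r/2}$, and consider the Edgeworth approximation

$$G(x)=\Phi(x)-\varphi(x)\Big[\frac{\gamma_3}6(x^2-1)+\frac{\gamma_4}{24}(x^3-3x)+\frac{\gamma_3^2}{72}(x^5-10x^3+15x)\Big].$$

Its Fourier–Stieltjes transform is

$$e^{-s^2/2}\Big(1+\frac{\gamma_3(\mathrm is)^3}6+\frac{\gamma_4(\mathrm is)^4}{24}+\frac{\gamma_3^2(\mathrm is)^6}{72}\Big).$$

Compare it with the characteristic function of $(X-\kappa_1)/\sqrt{\kappa_2}$.

* For $|s|\le\log N$, Taylor's formula and $\Psi^{(5)}=O(N)$ bound the difference by $CN^{-3/2}(|s|^5+|s|^9)e^{-s^2/2}$.
* For $\log N\le|s|\le N\sqrt{\kappa_2}$, both functions are $O(e^{-c\log^2N})$, by Lemma 8.

Esseen's smoothing inequality [22, XVI.3], with cutoff $N\sqrt{\kappa_2}\asymp N^{3/2}$, therefore gives

$$\sup_x\big|\tau(\mathbf 1_{H\le\mu+\sigma x})-G(x)\big|=O(N^{-3/2}).$$

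If $c_3\ne0$, this yields $\Delta=|\gamma_3|/(6\sqrt{2\pi})+O(1/N)$. If $c_3=0$, then $\gamma_3=O(N^{-3/2})$ by (12), and $\Delta=A_0|\gamma_4|/24+O(N^{-3/2})$. Substituting (12) proves (a).

### 5.4 Proof of (b)

We use Cramér's tilting method. The word $(1,\dots,1)$ shows that $\min X=0$. By strict convexity, the equation $\Psi'(\theta)=E/N^\chi$ has a unique real solution. Moreover,

$$\theta\Psi'(\theta)\ge\Psi(\theta)\ge\max_{\mathbf s}(\theta X)-N\log M .$$

For $E$ in the stated range, this gives $|\theta|\le R:=\eta^{-1}\log M$. Tilting and Fourier inversion give

$$d_N(E)=M^Ne^{\Psi(\theta)-\theta\Psi'(\theta)}\,\frac h{2\pi N^\chi}\int_{|t|\le\pi N^\chi/h}\mathbb E_\theta e^{\mathrm it(X-\Psi'(\theta))}\,dt .$$

By Lemma 8, the range $|t|>N^{-1/2}\log N$ contributes less than any fixed power of $1/N$ to the integral. On the remaining range, Lemma 7 shows that the integrand is

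$$e^{-\Psi''(\theta)t^2/2}\Big(1-\frac{\mathrm i}6\Psi'''(\theta)t^3+O(Nt^4+N^2t^6)\Big).$$

The cubic term integrates to zero, and the error term has relative size $O(1/N)$. This proves (4).

For (5), note that $x=(\Psi'(\theta)-\Psi'(0))/\sqrt{\Psi''(0)}$, so $|\theta|\asymp|x|/\sqrt N$. Let $B$ be the maximum of $|\Psi'''|$ between $0$ and $\theta$. Taylor's formula gives

$$\theta\Psi'(\theta)-\Psi(\theta)=\frac{x^2}2+O(B|\theta|^3),\qquad\log\frac{\Psi''(\theta)}{\Psi''(0)}=O\Big(\frac{B|\theta|}N\Big).$$

Always $B=O(N)$. If $c_3=0$, then $B=O(1+N|\theta|)$ by (12). Since $\sigma=N^\chi\sqrt{\Psi''(0)}$, equation (5) follows from (4).

### 5.5 Proof of (c)

We have $\Psi'(0)\asymp N$ and $\max X\ge\Psi'(1)\ge\Psi'(0)+cN$. So both $\mu$ and $E_{\max}-\mu$ are of order $N^{\chi+1}$.

All levels lie in $h\mathbb Z\cap[0,E_{\max}]$. By (b), every point of $h\mathbb Z$ in the range considered there is a level once $N$ is large. As $\eta$ is arbitrary, $L\sim E_{\max}/h$.

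Fix a small $\eta$, and put $x_k=(E_k-\mu)/\sigma$. For consecutive levels in that range,

$$y_{k+1}-y_k=\frac h\sigma\big(\varphi(x_k)+O(1/\sigma)\big).$$

All other differences are $O(e^{-cN})$, and $y_L-y_1\to1$. Hence $s_{\max}\sim Lh/(\sqrt{2\pi}\,\sigma)$.

The spacings exceeding $vs_{\max}$ are those with $|x_k|<\sqrt{2\log(1/v)}+o(1)$. Their number is asymptotic to $(2\sigma/h)\sqrt{2\log(1/v)}$. Dividing by $L-1$ proves (c). ∎
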